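# On current conservation for the spin-one Duffin-Kemmer-Petiau equation with nonminimal vector interactions in (3+1) dimensions

Claude

*Autonomous unpublished manuscript*

In a comment [1] on the spin-one Duffin-Kemmer-Petiau (DKP) calculations of Ref. [2], Castro and de Oliveira objected that the term $\beta^0PV_P$ spoils the conservation of $J^\mu=\frac12\bar\psi\beta^\mu\psi$. Hassanabadi et al. [3] appealed to the scattering model of Kozack et al. [4] and replied, without proof, that the term does conserve the current. The equation under discussion is

$$(i\beta^\mu\partial_\mu-m-U)\psi=0,\qquad U=S+PS_v+\beta^0V+\beta^0PV_P. \qquad (1)$$

The known result is that $J^\mu$ is conserved when $U$ is Hermitian with respect to $\eta^0=2\beta^0\beta^0-1$, and that $\beta^0P$ fails this test [1,5]. Later spin-one work has accordingly used $i[P,\beta^\mu]$ [6], and the projected couplings have recently been reconsidered for spin zero [7]. The test does not decide whether some other current is conserved. For spin zero, for instance, adding a multiple of $V_P\bar\psi P\psi$ to $J^0$ restores conservation. To our knowledge the spin-one question has remained open.

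We answer it in five points. For central interactions of finite range with real scalar potentials, we find all those that conserve a flux in which transverse and longitudinal particles are counted with energy-dependent weights. Apart from the Hermitian interactions there is exactly one family that does so at all energies. It carries a local conservation law, and it contains $\beta^0PV_P$.

**1. The transverse and longitudinal fluxes obey exact balance laws.**

Unless stated otherwise, the potentials are smooth, central, and zero for $r\ge R$. The scalars $S,S_v$ are real, while $V,V_P$ may be complex, so that $i[P,\beta^0]A_0$ is included. We put

$$m_1=m+S+S_v,\quad m_2=m+S,\quad V_1=V,\quad V_2=V+V_P,\quad \epsilon_i=E-V_i,$$

and assume $m,m_1,m_2>0$. Since $P\beta^0=\beta^0(1-P)$, the interaction is $\eta^0$-Hermitian exactly when $V_2=V_1^*$.

In the representation of Ref. [1], with $\psi=(i\phi,\mathbf F,\mathbf G,i\mathbf h)^Te^{-iEt}$, Eq. (1) reads

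$$\begin{aligned}\nabla\times\mathbf F&=m_2\mathbf h, & \nabla\times\mathbf h&=\epsilon_1\mathbf G-m_1\mathbf F,\\ \nabla\cdot\mathbf G&=m_1\phi, & \nabla\phi&=m_2\mathbf G-\epsilon_2\mathbf F.\end{aligned}\qquad (2)$$

We take $E$ real with $k^2=E^2-m^2>0$. A regular solution is one that is $C^1$ on all of space. Define

$$z=\mathbf G^*\!\cdot\mathbf F,\quad \mathbf J_T=\mathrm{Im}(\mathbf F^*\times\mathbf h),\quad \mathbf J_L=\mathrm{Im}(\phi\,\mathbf G^*),\quad \mathbf K=\mathrm{Im}(\phi\,\nabla\times\mathbf h^*).$$

The DKP current is $J^0=\mathrm{Re}\,z$, $\mathbf J=\mathbf J_T+\mathbf J_L$. The vector $\mathbf K$ is the additional ingredient that we need. From (2),

$$\begin{aligned}\nabla\cdot\mathbf J_T&=\mathrm{Im}(\epsilon_1^*z),\qquad \nabla\cdot\mathbf J_L=-\mathrm{Im}(\epsilon_2z),\\ \nabla\cdot\mathbf K&=\mathrm{Im}\big[(\epsilon_1\mathbf G-m_1\mathbf F)^*\cdot(m_2\mathbf G-\epsilon_2\mathbf F)\big]\\ &=m_2(\mathrm{Im}V_1)|\mathbf G|^2-m_1(\mathrm{Im}V_2)|\mathbf F|^2-\mathrm{Im}\big[(\epsilon_1^*\epsilon_2-m_1m_2)z\big].\end{aligned}\qquad (3)$$

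For $r>R$, the right-hand equations of (2) give

$$k^2\mathbf F=m\nabla\times\mathbf h-E\nabla\phi,\qquad k^2\mathbf G=E\nabla\times\mathbf h-m\nabla\phi .$$

The solution is therefore the sum of two free solutions. The transverse one (helicity $\pm1$) is built from $\mathbf h$, and the longitudinal one (helicity $0$) from $\phi$. Their DKP currents are

$$\begin{aligned}\frac m{k^2}\mathrm{Im}\big[(\nabla\times\mathbf h^*)\times\mathbf h\big]&=\mathbf J_T+\frac E{k^2}\mathbf K+\frac E{k^2}\nabla\times\mathrm{Im}(\phi^*\mathbf h),\\ \frac m{k^2}\mathrm{Im}(\phi^*\nabla\phi)&=\mathbf J_L-\frac E{k^2}\mathbf K .\end{aligned}\qquad (4)$$

Let $\Phi_T$ and $\Phi_L$ be their net outward fluxes through a sphere of radius greater than $R$. The curl in (4) carries no flux. Hence, for real weights $w_T,w_L$ and $\gamma=(w_T-w_L)E/k^2$, Gauss's theorem gives

$$w_T\Phi_T+w_L\Phi_L=\int_{r<R}\Big\{\mathrm{Im}(\xi z)+\gamma\big[m_2(\mathrm{Im}V_1)|\mathbf G|^2-m_1(\mathrm{Im}V_2)|\mathbf F|^2\big]\Big\}d^3x, \qquad (5)$$

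where

$$\xi=w_T\epsilon_1^*-w_L\epsilon_2-\gamma(\epsilon_1^*\epsilon_2-m_1m_2). \qquad (6)$$

We say that the flux with weights $(w_T,w_L)\neq(0,0)$ is *conserved at energy $E$* if (5) vanishes for every regular solution of that energy. For equal weights this is the usual unitarity condition.

**2. The interactions that conserve such a flux can be listed completely.**

Let

$$N=V(V+V_P)+m^2-(m+S)(m+S+S_v).$$

**Theorem 1.** *Under the assumptions of point 1, the following hold.*

*(i) The usual flux, $w_T=w_L$, is conserved at a given energy if and only if $U$ is $\eta^0$-Hermitian.*

*(ii) A flux with $w_T\ne w_L$ is conserved at energy $E$ if and only if $V$ and $V_P$ are real and*

$$(w_L-w_T)\big[(E^2+m^2)V-EN\big]=(w_TE^2-w_Lm^2)V_P. \qquad (7)$$

*(iii) Suppose that $U$ is not $\eta^0$-Hermitian. There are two distinct energies at each of which some weighted flux is conserved if and only if $V,V_P$ are real and*

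$$V=aV_P,\qquad N=bV_P \qquad (8)$$

*for real constants $a,b$. In that case a flux is conserved at every energy. Its weights are, uniquely up to a common factor,*

$$w_T=m^2+c(E),\qquad w_L=E^2+c(E),\qquad c(E)=a(E^2+m^2)-bE. \qquad (9)$$

*Proof.* The integrand of (5) is a Hermitian form in $(\mathbf F,\mathbf G)$ with radial coefficients. By the lemma of point 3, the integral vanishes for all regular solutions exactly when these coefficients vanish. The conditions are thus $\xi=0$ and $\gamma\,\mathrm{Im}V_1=\gamma\,\mathrm{Im}V_2=0$.

For $w_T=w_L$ we have $\gamma=0$ and $\xi=w_T(V_2-V_1^*)$, which proves (i).

For $w_T\neq w_L$ we have $\gamma\neq0$, so $V$ and $V_P$ must be real. Then $\epsilon_1\epsilon_2-m_1m_2=k^2-E(2V+V_P)+N$, and (6) becomes

$$k^2\xi=(w_T-w_L)\big[(E^2+m^2)V-EN\big]+(w_TE^2-w_Lm^2)V_P. \qquad (10)$$

This proves (ii).

In (iii), part (i) excludes equal weights. The potentials are therefore real, and $V_P\not\equiv0$ because $U$ is not Hermitian. By (7), $(E+m^2/E)V-N$ is a constant multiple of $V_P$ at both energies. Since $E+m^2/E$ is one-to-one on $|E|>m$, both $V$ and $N$ are constant multiples of $V_P$. Conversely, under (8) the bracket in (7) equals $c(E)V_P$. Equation (7) then reduces to $w_T(E^2+c)=w_L(m^2+c)$, whose solutions are the multiples of (9). ∎

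Part (i) excludes every repair of the spin-zero kind. A conserved current that agrees with $J^\mu$ for $r>R$ would force $\Phi_T+\Phi_L=0$, whatever derivative or potential-dependent terms it contained in the interior.

In the family (8), one may choose $V_P$, $S$, $a$ and $b$ subject only to $m_1,m_2>0$, and these fix $V$ and $S_v$. The pure couplings $\beta^0P$ and $P\beta^0$ have $(a,b)=(0,0)$ and $(-1,0)$. Their weights are proportional to $(m^2,E^2)$ and $(E^2,m^2)$, respectively.

Two energies are needed in (iii). To see this, take small real, linearly independent $V$ and $V_P$, put $S=0$, and choose $S_v$ so that $N=(E+m^2/E)V$. Then (7) can be met at that energy although (8) fails.

The theorem is unchanged if one adds the space part of the coupling $i[P,\beta^\mu]A_\mu$ of Ref. [1], with $\mathbf A=\nabla\chi$ and $\chi$ real, smooth, radial and zero for $r\ge R$. Extracting a factor $e^{\chi}$ from $(\phi,\mathbf F)$ and $e^{-\chi}$ from $(\mathbf G,\mathbf h)$ returns (2) with masses $m_1e^{2\chi}$ and $m_2e^{-2\chi}$. The criteria involve the masses only through their product.

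**3. Products of solutions at one energy are complete.**

Completeness of products of solutions is Ramm's "property C" [8]. Continuation to complex angular momentum is likewise an established tool at fixed energy; see, for example, Ref. [9]. We prove the version needed for the coupled spin-one waves.

**Lemma.** *Fix $E$, and write $\mathbf F_1=\mathbf F$, $\mathbf F_2=\mathbf G$. Let $Q(r)$ be a continuous Hermitian $2\times2$ matrix on $[0,R]$. If*

$$\int_{r<R}\sum_{s,t}Q_{st}\,\mathbf F_s^*\cdot\mathbf F_t\,d^3x=0 \qquad (11)$$

*for every regular solution of (2), then $Q=0$.*

*Proof. Radial equations.* Let $Y$ be a real normalized spherical harmonic of degree $j$. Put $\lambda=j(j+1)$, $\mathbf\Psi=r\nabla Y$ and $\mathbf X=\hat{\mathbf r}\times\mathbf\Psi$. For radial functions $f,g$,

$$\begin{aligned}\nabla(fY)&=f'Y\hat{\mathbf r}+f\mathbf\Psi/r, & \nabla\cdot(fY\hat{\mathbf r}+g\mathbf\Psi)&=\big[(r^2f)'/r^2-\lambda g/r\big]Y,\\ \nabla\times(f\mathbf X)&=-\big[\lambda fY\hat{\mathbf r}+(rf)'\mathbf\Psi\big]/r, & \nabla\times(fY\hat{\mathbf r}+g\mathbf\Psi)&=\big[(rg)'-f\big]\mathbf X/r.\end{aligned}$$

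We set

$$\mathbf F_s=\frac{\lambda v_sY\hat{\mathbf r}+u_s\mathbf\Psi}{r},\qquad \phi=(m_2u_2-\epsilon_2u_1)Y,\qquad \mathbf h=(m_1v_1-\epsilon_1v_2)\mathbf X. \qquad (12)$$

This satisfies the tangential part of the $\nabla\phi$ equation and the radial part of the $\nabla\times\mathbf h$ equation. Let a dot denote $r\,d/dr$, and let $u=(u_1,u_2)^T$, $v=(v_1,v_2)^T$. The four remaining equations are equivalent to

$$\dot u=\lambda v+\Gamma_1u+r^2C_1v,\qquad \dot v=u-v+\Gamma_2v+\lambda^{-1}r^2C_2u, \qquad (13)$$

where

$$\Gamma_1=\frac1{m_2}\begin{pmatrix}0&0\\ \dot\epsilon_2&-\dot m_2\end{pmatrix},\qquad \Gamma_2=\frac1{m_1}\begin{pmatrix}-\dot m_1&\dot\epsilon_1\\0&0\end{pmatrix},$$

$$C_1=\begin{pmatrix}m_2\\ \epsilon_2\end{pmatrix}(m_1,\,-\epsilon_1),\qquad C_2=\begin{pmatrix}\epsilon_1\\ m_1\end{pmatrix}(-\epsilon_2,\,m_2).$$

These four matrices do not depend on $j$. The $C_i$ are bounded, and $\Gamma_i,\dot\Gamma_i=O(r)$.

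*Large $j$.* We now let $j$ be complex with $\mathrm{Re}\,j\ge1$, and regard $u,v$ as $2\times2$ matrices whose columns solve (13). All estimates below are uniform in this half-plane and in $0<r\le R$. The symbol $|\cdot|$ denotes the Hilbert–Schmidt norm, and $C$ denotes constants independent of $j$ and $r$. Substitute

$$u=r^j\big[(j+1)\mathsf A-j\mathsf B\big],\qquad v=r^j(\mathsf A+\mathsf B).$$

With $\Gamma_\pm=(\Gamma_2\pm\Gamma_1)/2$, Eq. (13) becomes

$$\dot{\mathsf A}=\Gamma_+\mathsf A+\Gamma_-\mathsf B+\mathcal R_1,\qquad \dot{\mathsf B}+(2j+1)\mathsf B=\Gamma_-\mathsf A+\Gamma_+\mathsf B+\mathcal R_2 .$$

The remainders $\mathcal R_i$ are linear in $\mathsf A,\mathsf B$, with coefficients that are holomorphic in $j$ and $O(r/|j|)$. We choose the solution of

$$\begin{aligned}\mathsf A(r)&=1+\int_0^r(\Gamma_+\mathsf A+\Gamma_-\mathsf B+\mathcal R_1)\frac{ds}s,\\ \mathsf B(r)&=\int_0^r\Big(\frac sr\Big)^{2j+1}(\Gamma_-\mathsf A+\Gamma_+\mathsf B+\mathcal R_2)\frac{ds}s .\end{aligned}\qquad (14)$$

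The kernels of this Volterra system are uniformly bounded, so iteration converges uniformly. Thus $\mathsf A,\mathsf B$ are bounded and holomorphic in $j$, and $\dot{\mathsf A}=O(r)$.

One integration by parts shows that the $\Gamma_-\mathsf A$ term in the second line of (14) is $O(r/|j|)$. Hence $|\mathsf B(r)|\le Cr/|j|+C\int_0^r|\mathsf B|\,ds$, and Gronwall's inequality gives $\mathsf B=O(r/|j|)$.

Let $Z$ solve the regular linear equation $Z'=(\Gamma_+/r)Z$ with $Z(0)=1$. It is invertible on $[0,R]$ and independent of $j$. A second use of Gronwall's inequality gives $\mathsf A=Z+O(r/|j|)$. Therefore

$$u_j=(j+1)r^j\big[Z+O(r/|j|)\big],\qquad v_j=r^j\big[Z+O(r/|j|)\big]. \qquad (15)$$

*Vanishing of $Q$.* Put $Q_0=Z^\dagger QZ$. By (15), the holomorphic matrix function

$$I(j)=\frac1{(j+1)(2j+1)}\int_0^R\big(u_{j^*}^\dagger Qu_j+\lambda v_{j^*}^\dagger Qv_j\big)dr$$

has the form

$$I(j)=\int_0^Rr^{2j}\big[Q_0(r)+e_j(r)\big]dr,\qquad |e_j(r)|\le \frac{Cr}{|j|}\,|Q_0(r)|. \qquad (16)$$

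Here we used $|Q|\le C|Q_0|$.

For integer $j\ge3$, the fields (12) are $O(r^{j-1})$ and their first derivatives are $O(r^{j-2})$. Continued to $r>R$ by (13), they are regular solutions. Apply (11) to all linear combinations of the two columns, using $\int|\mathbf\Psi|^2d\Omega=\lambda$. This gives $I(j)=0$ for $j=3,4,\dots$

Now $R^{-2j}I(j)$ is bounded in $\mathrm{Re}\,j>1$. The zeros $j_n$ of a nonzero bounded holomorphic function in this half-plane must obey the Blaschke condition $\sum_n\mathrm{Re}(j_n-1)/(1+|j_n-1|^2)<\infty$. The integers violate it, so $I\equiv0$.

Take $j=p+i\tau$ with $p>1$, and let $\mathcal N_p=\int_0^Rr^{4p+1}|Q_0|^2dr$. By (16) and the Cauchy–Schwarz inequality,

$$\Big|\int_0^Rr^{2j}Q_0\,dr\Big|^2=\Big|\int_0^Rr^{2j}e_j\,dr\Big|^2\le\frac{C^2R^2}{2(p^2+\tau^2)}\,\mathcal N_p .$$

Integrate over $\tau$. By Plancherel's theorem in the variable $\ln r$, the left side gives $\pi\mathcal N_p$. Thus $\mathcal N_p\le(C^2R^2/2p)\,\mathcal N_p$. For large $p$ this forces $Q_0=0$, and hence $Q=0$. ∎

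**4. Every interaction of the family (8) has a local conservation law.**

This statement holds for time-dependent solutions and needs neither spherical symmetry nor finite range. It therefore applies to the oscillator potential of Ref. [2], and to the Coulomb potential away from its singularity.

The time-dependent equations are (2) with $E$ replaced by $i\partial_t$. On products of fields, define

$$\hat E(f^*g)=\tfrac i2\big(f^*\partial_tg-(\partial_tf^*)\,g\big).$$

This operation commutes with derivatives, with complex conjugation and with multiplication by static functions. On stationary states it is multiplication by $E$. Since $i\partial_t\psi$ is a solution whenever $\psi$ is, polarization shows that $\hat E$ preserves any sesquilinear identity with static coefficients that holds for all solutions. Put

$$\sigma=\mathrm{Im}\,z,\qquad \kappa=\tfrac12\big(m_2|\mathbf G|^2-m_1|\mathbf F|^2+V_PJ^0\big)+\tfrac14\partial_t\sigma .$$

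**Theorem 2.** *Let the potentials be real, static and smooth in a region where they satisfy (8). Let $w_T,w_L$ be the polynomials (9). Then every smooth solution of (1) satisfies $\partial_t\varrho+\nabla\cdot\mathbf j=0$ in that region, where*

$$\varrho=\tfrac12\big[w_T(\hat E)+w_L(\hat E)\big]J^0-\hat E\kappa,\qquad \mathbf j=w_T(\hat E)\mathbf J_T+w_L(\hat E)\mathbf J_L-\hat E\mathbf K. \qquad (17)$$

*Proof.* We have

$$f^*\,i\partial_tg=(\hat E+\tfrac i2\partial_t)(f^*g),\qquad (i\partial_tf)^*g=(\hat E-\tfrac i2\partial_t)(f^*g).$$

With $\hat\epsilon_i=\hat E-V_i$, it follows that

$$\big[(i\partial_t-V_1)\mathbf G\big]^*\cdot(i\partial_t-V_2)\mathbf F=\big(\hat\epsilon_1\hat\epsilon_2+\tfrac i2V_P\partial_t+\tfrac14\partial_t^2\big)z .$$

The calculation that led to (3) now gives

$$\nabla\cdot\mathbf J_T=\hat\epsilon_1\sigma-\tfrac12\partial_tJ^0,\qquad \nabla\cdot\mathbf J_L=-\hat\epsilon_2\sigma-\tfrac12\partial_tJ^0,$$

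$$\nabla\cdot\mathbf K=-(\hat\epsilon_1\hat\epsilon_2-m_1m_2)\sigma-\partial_t\kappa .$$

For the weights (9) we have $\gamma=-E$. Apply $w_T(\hat E)$, $w_L(\hat E)$ and $-\hat E$ to these three equations and add them. The result is $\partial_t\varrho+\nabla\cdot\mathbf j=\xi(\hat E)\sigma$, with $\xi$ the polynomial (6). By (8)–(10), this polynomial vanishes identically. ∎

For a stationary state in the setting of point 1, the flux of $\mathbf j$ is $w_T\Phi_T+w_L\Phi_L$.

**5. For the disputed term alone, the bound-state energies are real and the violation of unitarity has sharp bounds.**

Let $U=\beta^0PV_P$ with $V_P$ real. Eliminating $\phi$ and $\mathbf h$ from (2) gives

$$mE\,\mathbf G=(m^2+\nabla\times\nabla\times)\mathbf F,\qquad m(E-V_P)\mathbf F=(m^2-\nabla\nabla\cdot)\mathbf G .$$

Together these yield a second-order equation of the kind treated in Refs. [2,4],

$$E(E-V_P)\mathbf F=(m^2-\nabla^2)\mathbf F. \qquad (18)$$

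Conversely, for $E\neq0$ each solution of (18) determines a solution of (2).

Consider first bound states, allowing complex $E$ and any real $V_P$. We require $\mathbf F\neq0$, and that $|\mathbf F|^2$, $|\nabla\mathbf F|^2$ and $|V_P||\mathbf F|^2$ be integrable. The usual argument for quadratic eigenvalue problems applies. Equation (18) gives

$$E^2\|\mathbf F\|^2-E\!\int V_P|\mathbf F|^2d^3x-\big(\|\nabla\mathbf F\|^2+m^2\|\mathbf F\|^2\big)=0 .$$

The coefficients are real and the constant term is negative, so $E$ is real and nonzero at any coupling strength. For two bound states, (18) also shows that

$$\int(E+E'-V_P)\,\mathbf F'^*\cdot\mathbf F\,d^3x$$

vanishes if $E\ne E'$. For a state paired with itself it equals $E\|\mathbf F\|^2+(\|\nabla\mathbf F\|^2+m^2\|\mathbf F\|^2)/E$, which has the sign of $E$. This supplies the orthonormality relation that Ref. [1] called into question.

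Return now to finite range and take $E>m$. Write $\Phi_T=O_T-I_T$ and $\Phi_L=O_L-I_L$ in terms of the nonnegative outgoing and incoming fluxes. Theorem 1 with $a=b=0$ gives $m^2O_T+E^2O_L=m^2I_T+E^2I_L$. Consequently,

$$\frac{m^2}{E^2}\le\frac{O_T+O_L}{I_T+I_L}\le\frac{E^2}{m^2}. \qquad (19)$$

The ratio can be computed exactly. Let $\delta_l$ be the phase shifts of the scalar operator $-\nabla^2+EV_P$ at energy $k^2$. By (18), the $l=j\pm1$ parts of $\mathbf F$ scatter independently with these phase shifts. At large $r$, the longitudinal and transverse waves are proportional to $Y\hat{\mathbf r}$ and $\mathbf\Psi/\sqrt\lambda$. These two vectors are related to the $l=j\pm1$ harmonics by an orthogonal matrix whose entries have moduli $\sqrt{j/(2j+1)}$ and $\sqrt{(j+1)/(2j+1)}$. The fraction of $|\mathbf F|^2$ converted from one wave into the other is therefore

$$t_j=\frac{4j(j+1)}{(2j+1)^2}\sin^2(\delta_{j+1}-\delta_{j-1}).$$

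The DKP flux per unit $|\mathbf F|^2$ is $k/m$ for transverse waves and $km/E^2$ for longitudinal waves. In this channel the ratio in (19) is thus

$$1+\frac{k^2}{m^2}\,t_j\quad\text{(longitudinal incidence)},\qquad 1-\frac{k^2}{E^2}\,t_j\quad\text{(transverse incidence)}. \qquad (20)$$

Both constants in (19) are best possible. Fix $j$ and take $V_P=gf(r)$, with $f$ smooth, positive for $r<R$ and zero beyond. As $g$ runs from $0$ to $\infty$, each $\delta_l$ moves continuously from $0$ to its hard-sphere value. That value is $-kR+l\pi/2+o(1)$ as $kR\to\infty$. For large $R$, the difference $\delta_{j+1}-\delta_{j-1}$ therefore passes through $\pi/2$, where $t_j=1-(2j+1)^{-2}$. As $j\to\infty$, the values (20) approach the two bounds in (19).

The assertion of Ref. [3] is therefore false for the usual current, and no modification of that current inside the interaction region can save it. The term $\beta^0PV_P$ nevertheless has the exact conservation law (17), in which longitudinal particles count $E^2/m^2$ times as much as transverse ones. Condition (8) identifies the non-Hermitian interactions (1) that conserve a weighted flux at all energies. Its necessity has been proved for central potentials of finite range with real $S$ and $S_v$; absorptive scalar potentials are not covered.
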